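\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\dt{{\Delta t}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\sc The Sharp Time Regularity in the Aubin-Lions-Simon Compactness Lemma for Problems on Moving Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compactness theorem of Muha and \v{C}ani\'c for Rothe approximations on moving domains requires the test functions to depend on time in a Lipschitz way. We determine how far this requirement can be relaxed. Let $\omega$ be the modulus of continuity of the test functions in time, and let $\rho$ be the rate in an Ehrling-type inequality for the moving spaces. We prove that compactness holds for all approximating sequences with these moduli if and only if $\int_0\omega'\rho'\,dh<\infty$. For $\omega=h^\alpha$ and $\rho=h^\beta$ this reads $\alpha+\beta>1$. The Lipschitz case contains the theorem of Muha and \v{C}ani\'c, now in $L^p(0,T;H)$ for any Banach space $H$, without an $L^\infty$ bound, and with a time derivative that is only summable. As an example we treat the Navier-Stokes equations transported by a domain motion of class $C^\alpha$ in time. For $\alpha>1/2$ we obtain compactness and weak solutions, with no smoothness of the boundary. For a rigid rotation of class $C^{1/2}$ of a periodic box, compactness fails.
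\end{abstract}

\section{Introduction}

We study strong compactness of approximate solutions to evolution problems whose solution spaces and test spaces change with time. Such problems arise when a partial differential equation is posed on a moving domain, or is subject to a moving constraint. Rothe's method replaces the equation by $N$ stationary problems, with time step $\dt=T/N$. Their solutions $u^n_\dt$ belong to different spaces $V^n_\dt$, and they define the step function
\begin{equation}\label{step}
u_\dt(t)=u^n_\dt\quad\text{for } t\in((n-1)\dt,n\dt],\quad n=1,\dots,N.
\end{equation}
To pass to the limit in nonlinear terms one needs $\{u_\dt\}$ to be relatively compact in a space $L^p(0,T;H)$.

The scheme controls the increment $u^{n+1}_\dt-u^n_\dt$ only against test functions from a space $Q^n_\dt$, which also changes with $n$. To compare the solution at two distant times, one must therefore carry a test function $q$ through the intermediate steps, changing it to some $q^i\in Q^i_\dt$ at step $i$. The price is the error term
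\begin{equation}\label{error}
\sum_i\langle u^{i+1}_\dt-u^i_\dt,\;q^i-q\rangle .
\end{equation}
Muha and \v{C}ani\'c \cite[Theorem 3.1]{MC} proved compactness under the assumption that $q^{i+1}-q^i$, paired with the solution, is of order $\dt$. After summation by parts, \eqref{error} can then be estimated term by term. If $q^i$ is only H\"older continuous in time, that estimate blows up as $\dt\to0$.

We treat \eqref{error} as a Young integral. It is small if $u_\dt$ has some fractional regularity in time. This regularity follows in turn from an Ehrling-type inequality, once \eqref{error} is under control. The two estimates close exactly when
\begin{equation}\label{criterion}
\int_0^T\omega'(h)\,\rho'(h)\,dh<\infty ,
\end{equation}
where $\omega$ is the modulus of continuity of the test functions and $\rho$ is the rate in the Ehrling-type inequality. Theorem~\ref{main} shows that \eqref{criterion} is sufficient for compactness, and gives a rate for the time shifts. Theorem~\ref{sharp} shows that \eqref{criterion} is necessary, for every pair of concave moduli. When $\omega$ is Lipschitz, \eqref{criterion} holds for every $\rho$, and we recover the result of \cite{MC} under weaker assumptions (Corollary~\ref{corMC}).

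In Section~\ref{sec:ex} we apply the criterion to the Navier-Stokes equations transported by a H\"older continuous domain motion. There $\rho(h)=\sqrt h$, so the critical exponent is $1/2$. We show that the scheme really does lose compactness at this exponent.

\section{Literature review}

The classical lemma is due to Aubin \cite{Aubin}, Lions \cite{Lions} and Simon \cite{Simon}. Versions for step functions were proved by Dreher and J\"ungel \cite{DJ}, and by Gallou\"et and Latch\'e \cite{GL}, who let the spaces depend on the discretization but not on time. Rossi and Savar\'e \cite{RS} characterized compactness in measure by tightness and a weak form of equicontinuity in time.

On moving domains, the argument of Fujita and Sauer \cite{FS} and the results of Neustupa \cite{Neustupa} and Moussa \cite{Moussa} rest on test functions supported inside the domain. Such a function stays admissible for a while without being changed. The term \eqref{error} is then absent, which is why continuity of the motion suffices in \cite{Neustupa,Moussa}. Our subject is the complementary situation, in which the test functions have to move.

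For that situation the closest result is \cite{MC}. We keep its framework of common test spaces and transfer operators. Among later abstract results, Alphonse, Caetano, Djurdjevac and Elliott \cite{ACDE} proved an Aubin-Lions lemma for evolving Banach spaces, assuming that the pulled-back duality pairing is continuously differentiable in time. Muha and Schwarzacher \cite[Theorem 5.1]{MS} proved a flexible convergence theorem for products, in which equicontinuity in time against approximate test functions is a hypothesis. Here the difficulty is to derive such equicontinuity. We know of no earlier result that identifies the regularity of the moving spaces needed for this.

Our tools come from the theory of the Stieltjes integral. The condition $\alpha+\beta>1$, and lacunary counterexamples at $\alpha+\beta=1$, go back to Young \cite{Young}. Integrands with fractional smoothness in $L^1$ were treated by Matsaev and Solomyak \cite{MatSol}, and general Besov scales by Friz and Seeger \cite{FrizSeeger}. Lemma~\ref{young} is an inequality of this kind. The choice of scales in Lemma~\ref{scales} is a two-modulus form of a standard device from approximation and interpolation theory \cite{Oskolkov,BK}. We claim no novelty for these techniques.

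Closing an a priori estimate by absorbing a rough integral is familiar from rough partial differential equations \cite{DGHT}. In particular, Bechtold and Wichmann \cite{BW} pair the half time derivative of a parabolic solution with a driver of regularity above $1/2$, on a fixed Gelfand triple. The Navier-Stokes equations with rough transport were solved on the torus by Hofmanov\'a, Leahy and Nilssen \cite{HLN}; see also \cite{LS}. Those works go below the exponent $1/2$ by prescribing the iterated integrals of the driver as additional data. The mechanism behind our counterexamples is the divergence of such an iterated integral. In Section~\ref{sec:fail} it appears as the geometric phase \cite{Berry} of a plane wave of the type studied in \cite{CC}.

\section{The general compactness results}

A \emph{modulus} is a continuous, concave, nondecreasing function $\phi:[0,\infty)\to[0,\infty)$ that vanishes at $0$ and only there. For a modulus, $\phi'(s)$ and $\phi(s)/s$ are nonincreasing, and $\phi'(s)\le\phi(s)/s$. Given moduli $\omega$ and $\rho$, put
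\[
\Phi(h)=\int_0^h\omega'(s)\rho'(s)\,ds,\qquad P(h)=\frac{\omega(h)\rho(h)}{h}.
\]
Chebyshev's inequality for two nonincreasing functions gives
\begin{equation}\label{cheb}
\int_a^b\omega'\rho'\ge\frac{(\omega(b)-\omega(a))(\rho(b)-\rho(a))}{b-a},
\qquad\text{and in particular}\quad P(h)\le\Phi(h).
\end{equation}

We write $\tau_hf(t)=f(t-h)$. The step $\dt=T/N$ ranges over an arbitrary set of such values. The spaces, operators and numbers that carry a time index may depend on $\dt$, and we omit this subscript. The data $V,H,T,p,K,\omega,\rho$ do not depend on $\dt$, and $C$ denotes constants that depend only on these data.

\begin{theorem}[Main Result]\label{main}
Let $V\subset\subset H$ be real Banach spaces, let $1\le p<\infty$ and $K\ge1$, and let $\omega,\rho$ be moduli. Let $V^n\subset V$ and $Q^n\subset H'$ be linear subspaces with norms of their own, such that $\|v\|_V\le K\|v\|_{V^n}$. Let $u^n\in V^n$, $n=1,\dots,N$, and define $u_\dt$ by \eqref{step}. Assume the following.
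\begin{itemize}
\item[(A)] $\displaystyle \dt\sum_{n=1}^N\|u^n\|^p_{V^n}\le K$.
\item[(B)] There are numbers $\mu^n\ge0$ with $\sum_{n=1}^{N-1}\mu^n\le K$ such that
\[
|\langle u^{n+1}-u^n,q\rangle|\le\mu^n\|q\|_{Q^n},\qquad q\in Q^n,\quad 1\le n<N.
\]
\item[(C)] For all $1\le n<m\le N$ there are a normed space $Q^{n,m}$ and linear maps $A^i,R^i:Q^{n,m}\to H'$, $n\le i<m$, with $R^n=0$ and with the two properties below. The maps may depend on $n$ and $m$, and $h=(m-n)\dt$.
\begin{itemize}
\item[C1.] The map $J^i=A^i+R^i$ takes values in $Q^i$. If $\|q\|_{Q^{n,m}}\le1$, then $\|J^iq\|_{Q^i}\le K$ and
\begin{align}
|\langle u^i,A^iq-A^{i-1}q\rangle|&\le\mu^i, && n<i<m,\label{C1a}\\
\|R^iq-R^jq\|_{H'}&\le K\omega(|i-j|\dt), && n\le i,j<m.\label{C1b}
\end{align}
\item[C2.] For all $v\in V^m$ and $w\in V^n$,
\begin{equation}\label{C2}
\|v-w\|_H\le K\rho(h)\Big(\frac{[v,w]}{h}+\|v\|_{V^m}+\|w\|_{V^n}\Big),
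\end{equation}
where $[v,w]=\sup\{|\langle v,A^{m-1}q\rangle-\langle w,A^nq\rangle|:\|q\|_{Q^{n,m}}\le1\}$.
\end{itemize}
\end{itemize}
If $\Phi(T)<\infty$, then
\begin{equation}\label{rate}
\|\tau_hu_\dt-u_\dt\|_{L^1(h,T;H)}\le C\rho(h),\qquad 0<h<T,
\end{equation}
and $\{u_\dt\}$ is relatively compact in $L^p(0,T;H)$.
\end{theorem}

\begin{remark}\label{rem}
We comment on the hypotheses.
\begin{enumerate}
\item Condition C1 splits the moving test function into a part that varies as in \cite{MC} and a rough part. The setting of \cite{MC} is $R^i=0$. At the other extreme one may take $A^i=J^n$ for all $i$. Then \eqref{C1a} is void, only the modulus of continuity of $J^iq$ matters, and $[v,w]$ is the dual seminorm of $v-w$.
\item Condition C2 replaces three hypotheses of \cite{MC}: the approximation of the test functions, the approximation of the solution spaces, and the uniform Ehrling property. Together they imply C2 for some $\rho$, as Corollary~\ref{corMC} shows.
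\item Write $M=\|v\|_{V^m}+\|w\|_{V^n}$, and let $0<\beta\le1$. An interpolation inequality $\|v-w\|_H\le C[v,w]^\beta M^{1-\beta}+Ch^\beta M$ implies C2 with $\rho(h)=h^\beta$, because $[v,w]^\beta M^{1-\beta}\le h^\beta([v,w]/h+M)$. For $\omega(h)=h^\alpha$, the condition $\Phi(T)<\infty$ is then $\alpha+\beta>1$.
\item No bound in $L^\infty(0,T;H)$ and no numerical dissipation are assumed. Condition (B) asks only for summability, so it allows terms that are quadratic in $\|u^n\|_{V^n}$ when $p=2$.
\end{enumerate}
\end{remark}

The proof needs two lemmas. The first selects the time scales at which $\omega$ and $\rho$ interact. It is also used for the counterexample, and it does not assume $\Phi(T)<\infty$.

\begin{lemma}\label{scales}
Let $h>0$, and let $s_*=2^{-a}h$ with an integer $a\ge1$. There are numbers $h=s_0>s_1>\dots>s_L=s_*$, each of the form $2^{-i}h$, with the following properties. If
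\[
G_j=\frac{\min\{\omega(s_j)\rho(s_{j+1}),\ \omega(s_{j+1})\rho(s_j)\}}{s_{j+1}},
\]
then
\begin{equation}\label{sc1}
\int_{s_*}^h\omega'\rho'\le\sum_{j<L}G_j\le8\sum_{j\le L}P(s_j)\le48\,\Phi(h).
\end{equation}
Moreover, for $\phi\in\{\omega,\rho\}$ and all $t>0$,
\begin{equation}\label{sc2}
\sum_{j\le L}\phi(s_j)\min\{1,t/s_j\}\le5\phi(t).
\end{equation}
\end{lemma}

\begin{proof}
Say that $s'$ is \emph{separated} from $s$ if, for both $\phi=\omega$ and $\phi=\rho$,
\[
\phi(s')\le\tfrac12\phi(s)\qquad\text{and}\qquad\phi(s')/s'\ge2\phi(s)/s .
\]
Given $s_j>s_*$, let $s_{j+1}$ be the largest of $s_j/2,s_j/4,\dots,s_*$ that is separated from $s_j$. If there is none, let $s_{j+1}=s_*$. Then $s_{j+1}$ is separated from $s_j$ for $j\le L-2$, while $2s_{j+1}$ is not separated from $s_j$ for any $j<L$.

On $(s_{j+1},s_j)$ we have $\phi'\le\phi(s_{j+1})/s_{j+1}$. Apply this to one modulus and integrate the derivative of the other. This gives $\int_{s_{j+1}}^{s_j}\omega'\rho'\le G_j$, and hence the first inequality in \eqref{sc1}.

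Since $2s_{j+1}$ is not separated from $s_j$, one of the two moduli satisfies
\[
\phi(s_j)<2\phi(2s_{j+1})\le4\phi(s_{j+1})
\qquad\text{or}\qquad
\frac{\phi(s_{j+1})}{s_{j+1}}\le2\,\frac{\phi(2s_{j+1})}{2s_{j+1}}<4\,\frac{\phi(s_j)}{s_j}.
\]
In the first case $G_j\le4P(s_{j+1})$, and in the second $G_j\le4P(s_j)$. This proves the second inequality.

For $j\le L-2$, separation and \eqref{cheb} give $P(s_j)\le4\int_{s_{j+1}}^{s_j}\omega'\rho'$. Each of $P(s_{L-1})$ and $P(s_L)$ is at most $\Phi(h)$. Thus $\sum_jP(s_j)\le6\Phi(h)$, which is the third inequality.

Finally, every term in \eqref{sc2} is at most $\phi(t)$. Among the indices $j<L$, the terms with $s_j\le t$ decrease at least geometrically with ratio $1/2$, and those with $s_j>t$ increase at least geometrically with ratio $2$. Each group contributes at most $2\phi(t)$, and the index $L$ contributes at most $\phi(t)$.
\end{proof}

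For $u\in L^1(0,T;H)$ and an interval $I\subset(0,T)$, let $\bar u_I$ be the mean of $u$ over $I$. Put
\[
\mathcal Y(I)=\sup_r\Big|\int_I\langle u(t)-\bar u_I,r'(t)\rangle\,dt\Big|,
\]
where $r:\bar I\to H'$ ranges over the piecewise affine functions with $\|r(t)-r(t')\|_{H'}\le\omega(|t-t'|)$.

\begin{lemma}\label{young}
Suppose that $\|\tau_\sigma u-u\|_{L^1(\sigma,T;H)}\le D\rho(\sigma)$ for $0<\sigma<T$. Let $\mathcal F$ be a finite family of open intervals of length $h$ in $(0,T)$, such that every point lies in at most $\kappa$ of them. Then
\[
\sum_{I\in\mathcal F}\mathcal Y(I)\le96\,\kappa D\,\Phi(h).
\]
\end{lemma}

\begin{proof}
Let $e_I(\sigma)$ be the integral of $\|u(t+\sigma)-u(t)\|_H$ over those $t$ for which both $t$ and $t+\sigma$ lie in $I$. Then
\begin{equation}\label{overlap}
\sum_{I\in\mathcal F}e_I(\sigma)\le\kappa D\rho(\sigma).
\end{equation}
Fix one admissible $r$ for each $I$. For $s=2^{-i}h$, divide $I$ into intervals of length $s$. Let $E_su$ be the function equal to the mean of $u$ on each of them, and let $r_s$ be the piecewise affine interpolant of $r$ at their endpoints. Set
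\[
Z_I(s)=\int_I\langle u,r_s'\rangle\,dt=\int_I\langle E_su,r'\rangle\,dt .
\]
Then $Z_I(h)=\int_I\langle\bar u_I,r'\rangle$. Since $r'$ is bounded and $E_su\to u$ in $L^1(I;H)$, we also have $Z_I(s)\to\int_I\langle u,r'\rangle$ as $s\to0$.

Let $\sigma<s$ be two such scales. We estimate $Z_I(\sigma)-Z_I(s)$ in two ways. First, it equals $\int_I\langle u-E_su,r_\sigma'\rangle$, and $\|r_\sigma'\|_{H'}\le\omega(\sigma)/\sigma$. Therefore
\[
|Z_I(\sigma)-Z_I(s)|\le\frac{\omega(\sigma)}{\sigma}\,\|u-E_su\|_{L^1(I;H)}
\le\frac{\omega(\sigma)}{\sigma}\cdot\frac2s\int_0^se_I(\lambda)\,d\lambda .
\]
Second, it equals $\int_I\langle E_\sigma u,(r_\sigma-r_s)'\rangle$. The function $r_\sigma-r_s$ vanishes at the ends of $I$, and has norm at most $\omega(s)$ at the nodes of the finer partition. The norms of the jumps of $E_\sigma u$ add up to at most $e_I(\sigma)/\sigma$. Summation by parts gives
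\[
|Z_I(\sigma)-Z_I(s)|\le\omega(s)\,\frac{e_I(\sigma)}{\sigma}.
\]
Take the scales of Lemma~\ref{scales}, which are the same for all $I$. By the two estimates and \eqref{overlap},
\[
\sum_{I\in\mathcal F}|Z_I(s_{j+1})-Z_I(s_j)|\le2\kappa D\,G_j .
\]
Hence $\sum_I|Z_I(s_*)-Z_I(h)|\le96\kappa D\Phi(h)$ by \eqref{sc1}. Let $s_*\to0$, and then take the supremum over the functions $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $u=u_\dt$ and $e(\sigma)=\|\tau_\sigma u-u\|_{L^1(\sigma,T;H)}$, with $e(T)=0$. By (A),
\begin{equation}\label{L1}
\dt\sum_n\|u^n\|_{V^n}\le C,\qquad\text{and so}\quad e(\sigma)\le C .
\end{equation}

\medskip\noindent\emph{Step 1: from grid shifts to arbitrary shifts.}
Let $\sigma=(k+\theta)\dt$ with an integer $k\ge0$ and $0\le\theta<1$. As $t$ runs over an interval of length $\dt$, the points $t$ and $t+\sigma$ are $k$ cells apart for a fraction $1-\theta$ of the time, and $k+1$ cells apart for the rest. This has two consequences.

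First, $e(\sigma)=(1-\theta)e(k\dt)+\theta e((k+1)\dt)$. Define the finite number
\[
D=\max_{1\le l\le N}\frac{e(l\dt)}{\rho(l\dt)} .
\]
By concavity, $e(\sigma)\le D\rho(\sigma)$ for all $\sigma\le T$. So Lemma~\ref{young} applies to $u$, and \eqref{rate} amounts to $D\le C$.

Second, suppose that a sequence satisfies $\|r^i-r^j\|\le\omega(|i-j|\dt)$. Its piecewise affine interpolant is the moving average, over length $\dt$, of the corresponding step function. By concavity again, the interpolant has modulus $\omega$.

\medskip\noindent\emph{Step 2: the dual estimate.}
Fix $n<m$, and put $h=(m-n)\dt$ and $I=(n\dt,m\dt)$. For $\|q\|_{Q^{n,m}}\le1$ write $a^i=A^iq$ and $r^i=R^iq$. Summation by parts gives
\[
\langle u^m,a^{m-1}\rangle-\langle u^n,a^n\rangle
=\sum_{i=n}^{m-1}\langle u^{i+1}-u^i,J^iq\rangle
+\sum_{i=n+1}^{m-1}\langle u^i,a^i-a^{i-1}\rangle-Y,
\]
where, since $r^n=0$,
\[
Y=\sum_{i=n}^{m-1}\langle u^{i+1}-u^i,r^i\rangle=\sum_{i=n+1}^{m-1}\langle u^m-u^i,r^i-r^{i-1}\rangle .
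\]
The first two sums are bounded by means of (B) and C1. Put $r^m=r^{m-1}$, and let $r$ be the piecewise affine function with $r(i\dt)=r^i$. It has modulus $K\omega$ by \eqref{C1b} and Step 1, and
\[
Y=\int_I\langle u^m-u,r'\rangle\,dt=\langle u^m-\bar u_I,r^{m-1}\rangle-\int_I\langle u-\bar u_I,r'\rangle\,dt .
\]
Taking the supremum over $q$, we obtain
\begin{equation}\label{dual}
[u^m,u^n]\le(K+1)\sum_{i=n}^{m-1}\mu^i+K\omega(h)\|u^m-\bar u_I\|_H+K\,\mathcal Y(I).
\end{equation}

\medskip\noindent\emph{Step 3: the estimate of the time shifts.}
Fix $1\le l<N$ and $h=l\dt$. We take $m=n+l$ in \eqref{dual}, multiply by $\dt$, and sum over $n=1,\dots,N-l$. Write $I_n$ for the corresponding intervals.

Each $\mu^i$ occurs at most $l$ times, so the first term contributes at most $Ch$. For the second term,
\[
\dt\sum_n\|u^{n+l}-\bar u_{I_n}\|_H\le\frac1l\sum_{k=0}^{l-1}e(k\dt)\le D\rho(h),
\]
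and $\omega(h)\rho(h)\le h\Phi(h)$ by \eqref{cheb}. For the third term, Lemma~\ref{young} with $\kappa=l$ gives $\dt\sum_n\mathcal Y(I_n)\le96hD\Phi(h)$. Altogether,
\[
\dt\sum_n[u^{n+l},u^n]\le Ch\,\big(1+D\Phi(h)\big).
\]
Now C2 and \eqref{L1} yield
\[
e(h)\le C_0\,\rho(h)\big(1+D\Phi(h)\big),
\]
with $C_0$ depending only on the data. Since $\Phi(T)<\infty$, there is $h_*>0$ with $C_0\Phi(h_*)\le1/2$. For $h\le h_*$ we get $e(h)/\rho(h)\le C_0+D/2$. For $h>h_*$, \eqref{L1} gives $e(h)/\rho(h)\le C/\rho(h_*)$. Hence $D\le\max\{2C_0,\,C/\rho(h_*)\}$, and \eqref{rate} is proved.

\medskip\noindent\emph{Step 4: compactness in $L^1$.}
Simon's criterion \cite[Theorem 1]{Simon} states that a family in $L^1(0,T;H)$ is relatively compact if two conditions hold. Its integrals over each interval $(t_1,t_2)$ must form a relatively compact subset of $H$, and $\|\tau_hu-u\|_{L^1(h,T;H)}$ must tend to $0$ uniformly as $h\to0$. The first condition follows from \eqref{L1} and $V\subset\subset H$. The second is \eqref{rate}.

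\medskip\noindent\emph{Step 5: compactness in $L^p$.}
By Vitali's theorem it remains to show that $\|u_\dt(t)\|_H^p$ is uniformly integrable. For a single interval $I$, Lemma~\ref{young} and Step 3 give $\mathcal Y(I)\le C$, while $\|\bar u_I\|_H\le C/h$. So \eqref{dual} implies $[u^m,u^n]\le C/h+C\omega(h)\|u^m\|_{V^m}$. By C2 and \eqref{cheb}, for all $m\ne n$ and $h=|m-n|\dt$,
\begin{equation}\label{pointwise}
\|u^m-u^n\|_H\le Ch^{-2}+C\big(\rho(h)+\Phi(h)\big)\big(\|u^m\|_{V^m}+\|u^n\|_{V^n}\big).
\end{equation}
Fix $0<h_0\le T/4$, and suppose first that $\dt\le h_0/4$. For each $m$ there are at least $h_0/(4\dt)$ indices $n$ with $h_0/2\le|m-n|\dt\le h_0$. By \eqref{L1}, one of them satisfies $\|u^n\|_{V^n}\le C/h_0$. For this $n$, \eqref{pointwise} gives
\[
\|u^m\|_H\le Ch_0^{-2}+C\big(\rho(h_0)+\Phi(h_0)\big)\|u^m\|_{V^m}.
\]
If $\dt>h_0/4$, the same bound follows directly from \eqref{L1}. Consequently, for every measurable $E\subset(0,T)$,
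\[
\|u_\dt\|_{L^p(E;H)}\le Ch_0^{-2}|E|^{1/p}+C\big(\rho(h_0)+\Phi(h_0)\big).
\]
The last term tends to $0$ with $h_0$, which proves uniform integrability.
\end{proof}

We now check that the theorem contains the result of \cite{MC}.

\begin{corollary}\label{corMC}
In the setting of Theorem~\ref{main}, assume (A) and (B). Let $g\ge0$ be bounded on $(0,T]$, with $g(h)\to0$ as $h\to0$. Suppose that for all $n<m$ there are normed spaces $Q^{n,m}\subset H'$ and $V^{n,m}\subset H$, linear maps $J^i:Q^{n,m}\to Q^i$ for $n\le i<m$, and maps $I^i:V^i\to V^{n,m}$ for $i=n,m$, such that, with $h=(m-n)\dt$:
\begin{itemize}
\item[(a)] if $\|q\|_{Q^{n,m}}\le1$, then $\|q\|_{H'}\le K$, $\|J^iq\|_{Q^i}\le K$, $\|J^iq-q\|_{H'}\le g(h)$, and $|\langle u^i,J^iq-J^{i-1}q\rangle|\le\mu^i$ for $n<i<m$;
\item[(b)] $\|I^iv\|_{V^{n,m}}\le K\|v\|_{V^i}$ and $\|I^iv-v\|_H\le g(h)\|v\|_{V^i}$;
\item[(c)] for every $\delta>0$ there is $C(\delta)$, independent of $n,m,\dt$, with $\|f\|_H\le\delta\|f\|_{V^{n,m}}+C(\delta)\|f\|_{(Q^{n,m})'}$ for all $f\in V^{n,m}$.
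\end{itemize}
Then $\{u_\dt\}$ is relatively compact in $L^p(0,T;H)$.
\end{corollary}

\begin{proof}
Take $A^i=J^i$, $R^i=0$ and $\omega(h)=h$. Then C1 holds, and $\Phi=\rho$ is finite for every modulus $\rho$. It remains to verify C2 for some $\rho$.

Let $v\in V^m$ and $w\in V^n$, and put $M=\|v\|_{V^m}+\|w\|_{V^n}$ and $f=I^mv-I^nw$. By (a) and (b),
\[
\|f-(v-w)\|_H\le g(h)M,\quad \|f\|_{V^{n,m}}\le KM,\quad \|f\|_{(Q^{n,m})'}\le[v,w]+(K+1)g(h)M .
\]
Hence (c) gives, for every $\delta>0$,
\[
\|v-w\|_H\le C(\delta)[v,w]+(K+1)\big(\delta+(1+C(\delta))g(h)\big)M .
\]
The function $\rho_0(h)=\inf_{\delta>0}\{\delta+(1+C(\delta))(g(h)+h)\}$ is positive and bounded on $(0,T]$, and tends to $0$ with $h$. It is therefore dominated by a modulus $\rho$. Choosing $\delta$ to attain the infimum within a factor $2$, we obtain \eqref{C2} with $2(K+1)$ in place of $K$.
\end{proof}

Theorems 3.1 and 3.2 of \cite{MC} are the special case in which all spaces are Hilbert spaces, $H'=H$, $p=2$, and
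\[
\mu^n=C\dt\,\big(1+\|u^n\|_{V^n}+\|u^{n+1}\|_{V^{n+1}}\big).
\]
Indeed, conditions C1, C2 and C3 of \cite{MC} give (a), (b) and (c), once $C\sqrt h$ is added to their function $g$. The bound on $\|q\|_{H'}$ follows from those on $J^nq$ and $J^nq-q$, since the test spaces of \cite{MC} embed uniformly in $H$. Their assumptions A2 and A3 are not used.

The next theorem shows that the condition on the moduli cannot be weakened.

\begin{theorem}[Necessity]\label{sharp}
Let $\omega,\rho$ be moduli with $\Phi(T)=\infty$, and let $V=H=\R^3$. There is a sequence $\{u_\dt\}$, with $\dt\to0$, that satisfies (A), (B) and (C) for every $p<\infty$ and has no subsequence converging in $L^1(0,T;H)$. The sequence is bounded in $L^\infty(0,T;H)$ and satisfies $\sum_n|u^{n+1}-u^n|^2\le1$.
\end{theorem}

\begin{proof}
We construct the $k$-th member of the sequence. Put $h_k=T/k$. Since $\omega'\rho'$ is nonincreasing, $\Phi(h_k)=\infty$. By \eqref{sc1} we can choose $s_*$ so small that the scales of Lemma~\ref{scales}, with $h=h_k$, satisfy
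\[
\Lambda:=\frac12\sum_jP(s_j)\ge k .
\]
Define
\[
\tilde r(t)=\sum_j\omega(s_j)\cos\frac t{s_j},\qquad
\tilde y(t)=\sum_j\rho(s_j)\sin\frac t{s_j},\qquad
X(t)=\int_0^t\tilde r\,\tilde y' .
\]
By \eqref{sc2}, the functions $\tilde r$ and $\tilde y$ have moduli $10\omega$ and $10\rho$. Moreover $\sum_j\omega(s_j)\le5\omega(h_k)$ and $\sum_j\rho(s_j)\le5\rho(h_k)$. We have
\[
\tilde r\,\tilde y'=\sum_{i,j}\frac{\omega(s_i)\rho(s_j)}{2s_j}\sum_\pm\cos\Big(\Big(\frac1{s_j}\pm\frac1{s_i}\Big)t\Big).
\]
The terms of frequency zero add up to $\Lambda$. Every other frequency is at least $1/(2s_j)$ in absolute value. Hence
\begin{equation}\label{area}
|X(t)-\Lambda t|\le50\,\omega(h_k)\rho(h_k),\qquad t\ge0 .
\end{equation}

We run this path back and forth. Let $\vartheta(t)=\operatorname{dist}(t,2\Lambda^{-1}\Z)$, and put
\[
r=\tilde r\circ\vartheta,\qquad y=\tilde y\circ\vartheta,\qquad x=-X\circ\vartheta .
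\]
These functions are bounded uniformly in $k$. The moduli of $r$ and $y$ are still $10\omega$ and $10\rho$, and $x'+ry'=0$ almost everywhere. Let $\ell$ be a Lipschitz constant of $(x,y,r)$. Choose $N=N_k>N_{k-1}$ so large that $\ell^2\dt\le\min\{1,1/T\}$ and $\ell\dt\le1/k$. Let superscripts denote values at $n\dt$, and set
\[
u^n=(x^n,1,y^n),\quad
V^n=\operatorname{span}\{(1,0,0),(0,1,y^n)\},\quad
Q^n=\operatorname{span}\{(1,0,r^n),(0,1,0)\},
\]
with Euclidean norms. Condition (A) and the two additional bounds are clear. Condition (B) holds with $\mu^n=\dt$, because
\[
|x^{n+1}-x^n+r^n(y^{n+1}-y^n)|=\Big|\int_{n\dt}^{(n+1)\dt}(r^n-r)y'\Big|\le\ell^2\dt^2\le\dt .
\]

For (C), take $Q^{n,m}=\R^2$, $J^i(a,b)=(a,b,ar^i)$, $A^i=J^n$ and $R^i=J^i-J^n$. Then C1 holds. Let $v=(\xi,c,cy^m)\in V^m$, $w=(\xi',c',c'y^n)\in V^n$ and $f=v-w$. Both $|f_1+r^nf_3|$ and $|f_2|$ are at most $[v,w]$, and $f_3=f_2y^n+c(y^m-y^n)$. Therefore
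\[
|f|\le C[v,w]+C\rho(h)|v| .
\]
This implies C2, since $\rho(h)/h\ge\rho(T)/T$.

By \eqref{area} and the choice of $N$, the first component of $u_\dt$ differs from the function $-\operatorname{dist}(\Lambda t,2\Z)$ by a quantity that tends to $0$ uniformly. As $\Lambda\to\infty$, this function converges weakly to $-1/2$, while its $L^1$ distance from $-1/2$ tends to $T/4$. So no subsequence converges strongly.
\end{proof}

\begin{remark}
If $\omega$ is not Lipschitz, choose $t_k\to0$ with $\omega(t_k)/t_k\ge2^k$, and put $\rho(h)=\sum_k2^{-k}\min\{1,h/t_k\}$. Then $\Phi(T)=\infty$. Thus the Lipschitz moduli are the only ones that give compactness for every $\rho$. Any gain over the Lipschitz condition of \cite{MC} has to come from a rate in C2.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{The Navier-Stokes equations transported by a H\"older continuous domain motion}

\subsubsection{Problem definition}

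Let $d\in\{2,3\}$, and let $\Omega\subset\R^d$ be any bounded open set. Let $\eta(t,\cdot):\Omega\to\Omega(t)$ be volume preserving and bi-Lipschitz, with domain velocity $w=\partial_t\eta\circ\eta^{-1}$. We consider
\begin{equation}\label{NS}
\partial_tU+((w+U)\cdot\nabla)U-\Delta U+\nabla\pi=0,\quad\nabla\cdot U=0\ \text{ in }\Omega(t),\qquad U=0\ \text{ on }\partial\Omega(t).
\end{equation}
This is the Navier-Stokes system with transport noise $w$, posed on the domain carried by $w$. It differs from the problem in \cite[Section 4.1]{MC} by the term $(w\cdot\nabla)U$. If $\eta$ is only H\"older continuous in time, then $w$ is a distribution, and test functions that are fixed in physical space give no bound of the form (B).

The velocity $w$ disappears in the variable $u=U\circ\eta$. Only $F=\nabla\eta$ remains, and the constraint becomes $\nabla\cdot(F^{-1}u)=0$. We assume that, for some $\alpha\in(0,1]$,
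\begin{equation}\label{F}
\det F=1,\qquad\|F(t)\|_{W^{1,\infty}(\Omega)}\le K,\qquad\|F(t)-F(s)\|_{L^\infty(\Omega)}\le K|t-s|^\alpha .
\end{equation}
By the cofactor formula, $F^{-1}$ satisfies bounds of the same kind.

Put $H=L^2(\Omega)^d$, with inner product $(\cdot,\cdot)$, and $V=H^1_0(\Omega)^d$. Let $V_\sigma$ be the subspace of divergence free fields in $V$. We also allow the periodic case $\Omega=(\R/2\pi\Z)^d$, $V=H^1(\Omega)^d$. Define
\[
a_t(u,q)=\int_\Omega\nabla u\,F(t)^{-1}:\nabla q\,F(t)^{-1},\qquad
b(z,u,q)=\int_\Omega(z\cdot\nabla)u\cdot q .
\]
Since $V\subset L^6(\Omega)^d$, the form $b$ is bounded on $V^3$. Moreover $b(z,u,u)=0$ for $z\in V_\sigma$.

\subsubsection{The semi-discretized problem}

Let $F^n=F(n\dt)$ and $V^n=F^nV_\sigma$. This is a closed subspace of $V$, and we give it the norm of $V$. Fix $u^0\in F(0)V_\sigma$. Given $u^n\in V^n$, put $z^n=(F^n)^{-1}u^n$, and define $u^{n+1}\in V^{n+1}$ by
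\begin{equation}\label{scheme}
\Big(\frac{u^{n+1}-u^n}{\dt},q\Big)+b(z^n,u^{n+1},q)+a_{(n+1)\dt}(u^{n+1},q)=0,\qquad q\in V^{n+1}.
\end{equation}
The Lax-Milgram lemma gives a unique solution. Testing with $u^{n+1}$, we obtain
\begin{equation}\label{energy}
\max_n\|u^n\|_H^2+\sum_{n=0}^{N-1}\|u^{n+1}-u^n\|_H^2+\dt\sum_{n=1}^N\|u^n\|_V^2\le C .
\end{equation}
In this section, constants may also depend on $\Omega$, $\alpha$ and $\|u^0\|_H$.

\subsubsection{Compactness result}

\begin{theorem}\label{thmNS}
Assume \eqref{F} with $\alpha>1/2$. Then $\|\tau_hu_\dt-u_\dt\|_{L^1(h,T;H)}\le C\sqrt h$, and $\{u_\dt\}$ is relatively compact in $L^2(0,T;H)$. The same is true if $F$ depends on $\dt$, provided that \eqref{F} holds uniformly and the initial data are bounded in $H$.
\end{theorem}

\begin{proof}
We verify the hypotheses of Theorem~\ref{main} with $p=2$, $\omega(h)=h^\alpha$ and $\rho(h)=\sqrt h$. For these moduli $\Phi(T)<\infty$.

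\medskip\noindent\textbf{Property A.} This is part of \eqref{energy}.

\medskip\noindent\textbf{Property B.} Take $Q^n=V^{n+1}$. By \eqref{scheme}, we may choose
\[
\mu^n=C\dt\,(1+\|u^n\|_V)\|u^{n+1}\|_V,\qquad 1\le n<N .
\]
The sum of these numbers is bounded, by \eqref{energy}.

\medskip\noindent\textbf{Property C1.} Take $Q^{n,m}=V_\sigma$ and
\[
J^i\varphi=F^{i+1}\varphi,\qquad A^i\varphi=F^{n+1}\varphi,\qquad R^i\varphi=(F^{i+1}-F^{n+1})\varphi .
\]
The left side of \eqref{C1a} vanishes, and the other bounds follow from \eqref{F}.

\medskip\noindent\textbf{Property C2.} Let $v=F^my$ and $w=F^nz$ with $y,z\in V_\sigma$. Put $f=v-w$, $\varphi=y-z$ and $M=\|v\|_V+\|w\|_V$. By \eqref{F},
\[
\|\varphi\|_V\le CM,\qquad\|f-F^{n+1}\varphi\|_H\le Ch^\alpha M .
\]
Therefore
\[
\|f\|_H^2=(f,F^{n+1}\varphi)+(f,f-F^{n+1}\varphi)\le CM[v,w]+Ch^\alpha M\|f\|_H .
\]
It follows that $\|f\|_H\le C[v,w]^{1/2}M^{1/2}+C\sqrt h\,M$. By Remark~\ref{rem}(3), this gives C2.
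\end{proof}

The estimate on the time shifts also allows us to pass to the limit in the rough term. For an interval $B=(t_1,t_2)$ write $q(B)=q(t_2)-q(t_1)$. Define
\[
\int_0^T(u,dq)=\lim_{k\to\infty}\sum_{B\in\mathcal P_k}(\bar u_B,q(B)),
\]
where $\mathcal P_k$ is the partition of $(0,T)$ into $2^k$ equal intervals.

\begin{corollary}
Assume \eqref{F} with $\alpha>1/2$, and $F\in C([0,T];W^{1,\infty}(\Omega))$. As $\dt\to0$, a subsequence of $\{u_\dt\}$ converges in $L^2(0,T;H)$ to a weak solution of \eqref{NS}, in the following sense. The limit $u$ belongs to $L^\infty(0,T;H)\cap L^2(0,T;V)$, and $z=F^{-1}u\in L^2(0,T;V_\sigma)$. For every $q(t)=\chi(t)F(t)\varphi$ with $\varphi\in V_\sigma$, $\chi\in C^1([0,T])$ and $\chi(T)=0$, the integral $\int_0^T(u,dq)$ exists, and
\[
-\int_0^T(u,dq)+\int_0^T\big(b(z,u,q)+a_t(u,q)\big)\,dt=(u^0,q(0)).
\]
\end{corollary}

\begin{proof}
Choose a subsequence that converges strongly in $L^2(0,T;H)$ and weakly in $L^2(0,T;V)$. The stated properties of $u$ and $z$ follow from \eqref{energy}.

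Put $q^n=q(n\dt)\in V^n$ and $q^{N+1}=0$. Let $r_\dt$ be piecewise affine, with $r_\dt(n\dt)=q^{n+1}$. Test the equation for $u^n$ with $q^n$, and sum over $n$. This gives
\[
-\int_0^T(u_\dt,r_\dt')\,dt+\dt\sum_{n=1}^N\big(b(z^{n-1},u^n,q^n)+a_{n\dt}(u^n,q^n)\big)=(u^0,q^1).
\]
The step functions with values $z^{n-1}$ converge to $z$ in $L^2(0,T;H)$ and are bounded in $L^2(0,T;L^6)$. So they converge in $L^2(0,T;L^3)$. The step functions with values $q^n$ and $(F^n)^{-1}$ converge uniformly in time, in $V$ and in $L^\infty$ respectively. Hence the sum and the right side converge to the expected limits. Consequently $\int_0^T(u_\dt,r'_\dt)$ converges to some number $S$.

The functions $r_\dt$ have modulus $Ch^\alpha$ in $H$, with $C$ depending on $q$, and they converge uniformly to $q$. Theorem~\ref{thmNS} and Lemma~\ref{young} with $\kappa=1$ give
\[
\Big|\int_0^T(u_\dt,r_\dt')\,dt-\sum_{B\in\mathcal P_k}\big(\overline{(u_\dt)}_B,r_\dt(B)\big)\Big|\le C\,\Phi(2^{-k}T).
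\]
Letting $\dt\to0$ and then $k\to\infty$, we find that $S=\int_0^T(u,dq)$.
\end{proof}

\subsection{Loss of compactness at the exponent $1/2$}\label{sec:fail}

The exponent in Theorem~\ref{thmNS} cannot be lowered. Compactness already fails for one fixed motion $\eta(t,x)=F(t)x$ that rotates a periodic box rigidly.

\begin{theorem}
Let $\Omega=(\R/2\pi\Z)^3$ and $T=2\pi$. There are $F\in C^{1/2}([0,T];SO(3))$ and a smooth initial datum for which the solutions of \eqref{scheme} with $N=4^k$, $k\in\mathbb N$, have no subsequence converging in $L^1(0,T;H)$.
\end{theorem}

\begin{proof}
Put $c_j=2^{-j}/8$, and consider the Weierstrass functions
\[
r(t)=\sum_{j\ge0}c_j\cos(4^jt),\qquad y(t)=\sum_{j\ge0}c_j\sin(4^jt).
\]
They belong to $C^{1/2}$, and $|r|\le1/4$. So $\psi=\arccos r$ belongs to $C^{1/2}$ as well. Let $E_i$ be the matrix of $x\mapsto\mathbf e_i\times x$, and define
\[
F(t)=e^{y(t)E_3}\,e^{\psi(t)E_1},\qquad u^0=F(0)\,\mathbf e_1\sin x_3 .
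\]

\medskip\noindent\emph{Step 1: reduction to a recursion in the plane.}
We look for a solution of the form $u^n=F^n(\zeta^n,0)^{\mathsf T}\sin x_3$ with $\zeta^n\in\R^2$. The convective term vanishes, because $z^n$ has no third component and $u^{n+1}$ depends only on $x_3$. Since $F$ is orthogonal, $a_t(u^{n+1},q)=(\nabla u^{n+1},\nabla q)=(u^{n+1},q)$. Finally, $\mathbf e_3\sin x_3$ is a gradient, so it is orthogonal to $V_\sigma$. Thus \eqref{scheme} holds if
\[
(1+\dt)\,\zeta^{n+1}=B^n\zeta^n,\qquad\zeta^0=(1,0),
\]
where $B^n$ is the upper left $2\times2$ block of $(F^{n+1})^{\mathsf T}F^n$. By uniqueness, this is the solution.

The increments $\delta y=y^{n+1}-y^n$ and $\delta\psi=\psi^{n+1}-\psi^n$ are $O(\sqrt\dt)$. Taylor's formula gives
\[
(F^{n+1})^{\mathsf T}F^n=\mathrm{Id}-\delta\psi\,E_1-\delta y\,(\cos\psi^n\,E_3+\sin\psi^n\,E_2)+O(\dt).
\]
The upper left blocks of $E_1$ and $E_2$ vanish. Writing $\mathcal R(\theta)$ for the rotation of the plane by $\theta$, we get $B^n=\mathcal R(-r^n\delta y)+O(\dt)$. Put
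\[
\Theta^n=\sum_{i<n}r^i(y^{i+1}-y^i),\qquad\xi^n=\mathcal R(\Theta^n)\zeta^n .
\]
Then $|\xi^{n+1}-\xi^n|\le C\dt|\xi^n|$. For large $k$ it follows that $0<c\le|\zeta^n|\le C$, with $c$ independent of $k$ and $n$, and that
\begin{equation}\label{rot}
\big|\zeta^{n+l}-\mathcal R(\Theta^n-\Theta^{n+l})\zeta^n\big|\le Cl\dt .
\end{equation}

\medskip\noindent\emph{Step 2: the phase.}
Put $\gamma_j=4^j\dt\in(0,\pi/2]$ for $j<k$. For $j\ge k$ the number $4^j\dt$ is a multiple of $2\pi$, and we put $\gamma_j=0$. Then
\[
r^i(y^{i+1}-y^i)=\sum_{j\ge0}\ \sum_{\nu<k}c_jc_\nu\sin\frac{\gamma_\nu}2\,\sum_\pm\cos\Big((\gamma_\nu\pm\gamma_j)\,i+\frac{\gamma_\nu}2\Big).
\]
The terms with $j=\nu$ and the minus sign do not depend on $i$. They add up to $\Lambda_k\dt$, where
\[
\Lambda_k=\frac1{2\dt}\sum_{j<k}c_j^2\sin\gamma_j,\qquad\frac{k}{64\pi}\le\Lambda_k\le\frac k{128}.
\]
In every other term, the frequency $\lambda=\gamma_\nu\pm\gamma_j$ satisfies $\frac34\gamma_\nu\le|\lambda|\le\pi$. The sum of the cosines over $i<n$ is then at most $1/|\sin(\lambda/2)|\le4\pi/(3\gamma_\nu)$ in absolute value. Since $\sum_jc_j=1/4$, we obtain
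\[
|\Theta^n-\Lambda_k\,n\dt|\le2\cdot\frac{2\pi}3\cdot\frac1{16}=\frac\pi{12}.
\]

\medskip\noindent\emph{Step 3: conclusion.}
Let $l=\lceil\pi/(\Lambda_k\dt)\rceil$ and $h_k=l\dt$. Then $h_k\to0$ and $\Lambda_kh_k\to\pi$. For large $k$, Step 2 shows that $\Theta^{n+l}-\Theta^n\in[\pi/2,3\pi/2]$ for all $n\le N-l$. By \eqref{rot}, $|\zeta^{n+l}-\zeta^n|\ge c-Ch_k$. As $|F^{n+l}-F^n|\le C\sqrt{h_k}$, we conclude that
\[
\liminf_{k\to\infty}\|\tau_{h_k}u_\dt-u_\dt\|_{L^1(h_k,T;H)}>0 .
\]
Along a subsequence converging in $L^1(0,T;H)$, these norms would tend to $0$.
\end{proof}

\section{Conclusions}

For Rothe approximations in time-dependent spaces, the regularity required of the test functions is determined by the rate in the Ehrling-type inequality. The condition $\int_0\omega'\rho'<\infty$ is sufficient for compactness. It is also necessary, in the sense that a noncompact sequence exists for every pair of moduli that violates it. The theorem of \cite{MC} lies at the Lipschitz end of this criterion.

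For the transported Navier-Stokes equations the criterion gives compactness and weak solutions for every H\"older exponent above $1/2$, with either no-slip or periodic boundary conditions. The failure at $1/2$ was proved for the periodic problem. We have not decided whether it also occurs with the no-slip condition, and we have considered only uniform time steps.

\end{document}
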